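\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\numberwithin{equation}{section}

\newcommand{\db}{\bar\partial}
\newcommand{\dbs}{\bar\partial^{\ast}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Unweighted estimates on Henkin-Leiterer domains]{Unweighted estimates for the Bergman projector and the $\db$-Neumann operator on Henkin-Leiterer domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a smooth Hermitian metric on $\C^n$, $n\ge2$, and a bounded pseudoconvex domain $D$. For $1\le q\le n$ the Laplacian
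\[
\square=\db\dbs+\dbs\db
\]
has a bounded inverse $N_q$ on $L^2_{0,q}(D)$, the $\db$-Neumann operator. We write $P_q$ for the orthogonal projection onto the $\db$-closed $(0,q)$-forms, so that $P=P_0$ is the Bergman projector. Our subject is the action of these operators on $L^p$ for the following domains.

\begin{defn}
$D$ is a \emph{Henkin-Leiterer (HL) domain} if $D\cap U=\{r<0\}$, where $r$ is a strictly plurisubharmonic function of class $C^2$ on a neighborhood $U$ of $\partial D$. Nothing is assumed about $dr$. If $r$ is $C^\infty$ and its critical points are non-degenerate, we speak of a \emph{Morse HL domain}.
\end{defn}

In the Morse case let $\Sigma$ be the finite set of critical points on $\partial D$, and let $\gamma$ be the distance to $\Sigma$ (with $\gamma=1$ if $\Sigma$ is empty). Near the boundary $\gamma$ is comparable to $|\partial r|$.

Solution operators for $\db$ on HL domains were constructed by Henkin and Leiterer \cite{HL}, and estimates in $L^p$ are due to Burgu\'es \cite{Bu}. For the canonical operators, the known $L^p$ estimates lose a large power of $\gamma$:

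\begin{thrm}[Ehsani and Lieb \cite{EL08,EL11}]\label{old}
Let $D$ be a Morse HL domain and $2\le p<\infty$. Then $\gamma^LP$ is bounded on $L^p$ if $L$ is large. If the metric is the Levi form of $r$ near $\partial D$, and $1\le q\le n-3$, then
\begin{equation}\label{oldest}
\|\gamma^{3(n+2)}N_qf\|_{L^s}\lesssim\|\gamma^2f\|_{L^p}+\|f\|_{L^2},
\qquad \frac1s>\frac1p-\frac1{n+1}.
\end{equation}
\end{thrm}

See \cite{Eh} for weighted estimates of $P$ on manifolds. When $r\in C^2$ and $dr\ne0$ on $\partial D$, Lanzani and Stein \cite{LS} proved that $P$ is bounded on $L^p$, $1<p<\infty$. We ask whether the singularities force any weight at all. For the Bergman projector we can answer completely.

\begin{main}\label{mainP}
On every HL domain, $P$ is bounded on $L^p(D)$ for all $1<p<\infty$. So is the operator whose kernel is the modulus of the Bergman kernel.
\end{main}

No Morse condition is needed here, and the range of $p$ cannot be enlarged even for the ball.

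For the Neumann operator we keep the Morse condition, but admit all degrees and all metrics. At $c\in\Sigma$ we have
\begin{equation}\label{taylor}
-r(c+z)=\Re F_c(z)-H_c(z)+O(|z|^3),
\end{equation}
with a holomorphic quadratic form $F_c$ and a positive definite Hermitian form $H_c$. Choose $0<\theta<\pi/2$ such that $|F_c|\cos\theta\le H_c$ for all $c$, and put
\[
\kappa_q=\max\Big\{q,\,1+\frac{\pi}{2\theta}\Big\}>2,\qquad
I_q=\Big\{1<p<\infty:\ \Big|\frac1p-\frac12\Big|<\frac{\kappa_q}{2n}\Big\}.
\]
A pair $(p,s)$ with $1<p<\infty$ and $p\le s\le\infty$ is \emph{of order $l$} if
\[
\frac1s\ge\frac1p-\frac l{2n+2},
\]
the inequality being strict when $s=\infty$. These are the exponents of the smooth theory, endpoints included.

\begin{main}\label{mainN}
Let $D$ be a Morse HL domain and $1\le q\le n$. The following maps are continuous:
\begin{enumerate}
\item[a)] $N_q:L^p\to L^s$, for $(p,s)$ of order $2$ with $p,s\in I_q$;
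\item[b)] $\db N_q$ and $\dbs N_q:L^p\to L^s$, for $(p,s)$ of order $1$ with $p\in I_q$ and $s\in I_{q+1}$, respectively $s\in I_{q-1}$;
\item[c)] $P_q:L^p\to L^p$, for $p\in I_q$;
\item[d)] $\dbs N_1:L^p\cap\ker\db\to L^s$, for every $(p,s)$ of order $1$ with $s<\infty$.
\end{enumerate}
\end{main}

If $n=2$, then $I_q=(1,\infty)$, so all weights disappear for all these operators. We also have $I_q=(1,\infty)$ if $q=n$ or $\theta\le\pi/(2n-2)$. For $n\ge3$ the interval $I_q$ always contains $[\frac{2n}{n+2},\frac{2n}{n-2}]$. Thus, for instance, $N_q$ maps $L^2$ to $L^{(2n+2)/(n-1)}$ in every case. For $n\ge3$ we have not been able to decide whether the restriction to the intervals $I_q$ can always be dropped. Outside of them we obtain estimates in the norms
\[
\|f\|_{p,a}=\|\gamma^{a+n-2n/p}f\|_{L^p}.
\]

\begin{main}\label{mainW}
Let $D$ be a Morse HL domain, $1\le q\le n$ and $|b|<\kappa_q-1$. If $(p,s)$ is of order $2$ and $(p,t)$ is of order $1$, then
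\begin{equation}\label{weighted}
\|N_qf\|_{s,b-1}+\|\db N_qf\|_{t,b}+\|\dbs N_qf\|_{t,b}+\|P_qf\|_{p,b+1}\lesssim\|f\|_{p,b+1}.
\end{equation}
In particular, taking $b=1$, we have for $p\ge2$
\[
\|\gamma^{n-2n/s}N_qf\|_{L^s}\lesssim\|\gamma^2f\|_{L^p}.
\]
\end{main}

The last inequality contains (\ref{oldest}). All estimates are asserted for $f\in L^2$; the operators then extend by continuity.

The integral representations of \cite{EL08,EL11} are not used. Main Theorem \ref{mainP} is reduced, by rescaling, to a uniqueness theorem on quadrics. This rests on an identity which turns the Bergman pairing of a quadric into a single layer potential in real hyperbolic space, where a maximum principle is available. For the other two theorems we combine local estimates with weighted $L^2$ estimates on dyadic shells, as is customary for conical points since Kondrat'ev \cite{Ko}.

\section{Geometric data}\label{geo}

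The following objects will be fixed throughout.

(1) We shrink $U$ and replace $r$ by a regularized maximum of $r$ and $\delta|z|^2-\delta'$, where $0<\delta\ll\delta'\ll1$. Then $r$ is strictly plurisubharmonic near all of $\overline D$, and $D=\{r<0\}$.

(2) We choose smooth strictly plurisubharmonic functions $r_j>r$ which decrease to $r$, converge in $C^2$ near $\overline D$, and have $0$ as a regular value. In the Morse case we take $r_j=r+1/j$, $j$ large. The sets $D_j=\{r_j<0\}$ are smooth, strictly pseudoconvex, and exhaust $D$. By Kohn's theorem their operators $N_q^j$, $P_q^j$ preserve smoothness up to the boundary.

(3) In the Morse case, let $c=0$ be a point of $\Sigma$ and $F=F_c$. By (\ref{taylor}), we have on $\overline D$ near $0$
\begin{equation}\label{sector}
\Re F\approx|F|\approx|z|^2,\qquad|\arg F|\le\theta+o(1).
\end{equation}
Take cut-off functions $\chi_c$ of small support, equal to $1$ near $c$. The form $\frac12\sum\log F_c(z-c)\,\db\chi_c$ is smooth and closed on a pseudoconvex neighborhood $\{r<\delta\}$ of $\overline D$, so it equals $\db g$ with $g$ smooth there. The function
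\begin{equation}\label{defh}
h=\exp\Big(\frac12\sum\chi_c\log F_c(z-c)-g\Big)
\end{equation}
has a holomorphic logarithm on $D$, and $|h|\approx\gamma$.

\medskip
We shall need an elementary inequality. Let $\varphi$ be a real $C^2$ function on a convex set $G\subset\R^d$ of diameter at most $R$, with second derivative $\le-c<0$ in a fixed direction. On every line in that direction $\{|\varphi|<\delta\}$ has length $O(\sqrt{\delta/c})$. Hence
\begin{equation}\label{sublevel}
\int_G|\varphi|^{-\beta}\le C(c,\beta,d)\,R^{d-2\beta},\qquad0<\beta<\tfrac12 .
\end{equation}
This applies locally to $-r_j$, uniformly in $j$.

Put $S_q=\dbs N_q$ and $S_{n+1}=0$. Recall (see \cite{St}) that $S_qf$ is the minimal solution of $\db u=P_qf$, and that
\[
\db N_q=S_{q+1}^\ast,\qquad N_q=S_q^\ast S_q+S_{q+1}S_{q+1}^\ast .
\]
By H\"ormander's theorem the operators of $D_j$ are bounded on $L^2$ uniformly in $j$. We let them act on $L^2(D)$ by restriction and extension by zero. The next lemma is standard.

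\begin{lemma}\label{limit}
$P^j_q$, $S^j_q$, $(S^j_q)^\ast$, $N^j_q$ converge strongly to $P_q$, $S_q$, $S_q^\ast$, $N_q$.
\end{lemma}
\begin{proof}
The spaces $\{f\in L^2(D):\db f=0\text{ on }D_j\}$ decrease to $\ker\db$, so $P^j_q\to P_q$. Therefore
\[
S_q^jf=S_q^j(P_q^jf-P_qf)+(I-P^j_{q-1})(S_qf|_{D_j})\to S_qf .
\]
Both $(S_q^j)^\ast$ and $S_q^\ast$ vanish on $\ker\db$. The forms $\dbs\varphi$, $\varphi\in C_c^\infty(D)$, are dense in its orthogonal complement, and $(S_q^j)^\ast\dbs\varphi=P^j_q\varphi\to P_q\varphi=S_q^\ast\dbs\varphi$. The assertion on $N_q$ follows.
\end{proof}

\section{Integral representations on quadrics}\label{quad}

Let $\varrho=\Re\Pi-H$, where $\Pi$ is a holomorphic polynomial of degree $\le2$ and $H$ is a positive definite Hermitian form on $\C^n$. Put $\Omega=\{\varrho>0\}$. A holomorphic polynomial $B$ is a \emph{support polynomial} if
\[
\Re B(z)=\varrho(z)+H(z-z_0)+c\qquad\text{for some }z_0\in\C^n,\ c>0.
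\]
Then $B-\Pi$ is affine. Lebesgue measure is denoted by $dA$. This section is devoted to the following theorem.

\begin{thrm}\label{unique}
Let $f$ be holomorphic on $\Omega$, with $|f|\le\varrho^{-\eps}$ and $0<\eps<1/4$. Suppose that
\begin{equation}\label{orth}
\int_\Omega f\,\overline{gB^{-M}}\,dA=0,\qquad M=\deg g+2n+3,
\end{equation}
for all holomorphic polynomials $g$ and all support polynomials $B$. Then $f=0$.
\end{thrm}

We write $z\cdot w=\sum z_iw_i$ and $z^2=z\cdot z$. For $k\ge1$ let
\[
V=\{\omega\in\C^{k+1}:\omega^2=1\},\qquad S^k=V\cap\R^{k+1}.
\]
The surface element $d\omega$ of $S^k$ extends to a holomorphic $k$-form on $V$, which defines a measure $|d\omega|^2$. Consider
\begin{equation}\label{Psi}
\Psi(\omega,\omega')=c_0-(\omega-\omega_0)\cdot\mathsf M(\omega'-\omega_0)=\alpha(\omega)-\mu(\omega)\cdot\omega',
\end{equation}
where $c_0$, $\omega_0$ and $\mathsf M$ are real, $\mathsf M$ is symmetric positive definite, and $|\omega_0|<1$. The averaging in the next proof is the device familiar from Gutzmer formulas on complexified symmetric spaces; compare \cite{La}.

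\begin{lemma}\label{sphere}
Let $g$ be holomorphic on $V_+=\{\omega\in V:\Psi(\omega,\bar\omega)>0\}$. Let $\phi$ be a locally bounded Borel function on $\R$ vanishing on $(-\infty,\delta]$ for some $\delta>0$. Then, with a constant $c_k>0$,
\begin{equation}\label{sph}
\int_Vg\,\phi(\Psi(\omega,\bar\omega))\,|d\omega|^2
=c_k\int_{S^k}g\int_1^\infty\phi(\alpha-y|\mu|)\,(y^2-1)^{\frac k2-1}dy\,d\omega .
\end{equation}
\end{lemma}
\begin{proof}
We first prove (\ref{sph}) for a polynomial $g$ and for $\phi(x)=e^{\tau x}$, $\tau>0$. For an orthonormal pair $\xi,\eta\in\R^{k+1}$ put $\omega(\zeta)=\xi\cos\zeta+\eta\sin\zeta$. The points $\omega(it/2)$, $t>0$, parametrize $V\setminus S^k$, and $|d\omega|^2$ is a constant multiple of $\sinh^{k-1}t\,dt$ times the invariant measure on the pairs. The mean over all pairs of
\[
g(\omega(\zeta))\,e^{\tau\Psi(\omega(\zeta),\omega(\zeta'))}
\]
is entire in $(\zeta,\zeta')$. It does not change if a real number is added to both variables, so it depends only on $\zeta-\zeta'$. We may thus replace $(it/2,-it/2)$ by $(0,-it)$. The left side of (\ref{sph}) becomes
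\[
c_k\int_0^\infty\sinh^{k-1}t\int_{S^k}g(\xi)e^{\tau\alpha(\xi)}\int
e^{-\tau\mu(\xi)\cdot(\xi\cosh t-i\eta\sinh t)}\,d\eta\,d\xi\,dt ,
\]
where $d\eta$ is the normalized measure on the unit sphere of $\xi^\perp$.

If $\omega_0$ is small, then $\mu(\xi)\cdot\xi>0$ on $S^k$, and we may integrate over $(t,\eta)$ first. The Lorentz invariance of $\sinh^{k-1}t\,dt\,d\eta$ gives
\[
\iint e^{-v_0\cosh t+v\cdot\eta\sinh t}\sinh^{k-1}t\,d\eta\,dt
=\int_1^\infty e^{-y\sqrt{v_0^2-v^2}}(y^2-1)^{\frac k2-1}dy
\]
for real $v$ with $|v|<v_0$, and by analytic continuation for imaginary $v$. In our case $v_0^2-v^2=\tau^2|\mu|^2$, and (\ref{sph}) follows for small $\omega_0$. Both sides are real analytic in $\omega_0$ for $|\omega_0|<1$, because $\mu=\mathsf M(\omega-\omega_0)$ does not vanish on $S^k$. So (\ref{sph}) holds for all these $\omega_0$.

For a fixed polynomial $g$, each side of (\ref{sph}) is the integral of $\phi$ against a measure on $(-\infty,c_0]$. The two measures have the same absolutely convergent Laplace transform, so they are equal.

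Finally, $\alpha-|\mu|\le\Psi(\omega,\omega)$ on $S^k$. For $\phi$ as in the lemma, both sides therefore involve $g$ only on the compact set $V\cap\{\Psi(\omega,\bar\omega)\ge\delta\}$. There $g$ is a uniform limit of polynomials, since by Cartan's theorem it extends holomorphically to the Hermitian ball $\{\Psi(\omega,\bar\omega)>0\}$.
\end{proof}

We now work in $\C^k$, with real $c$, $l_i$ and $e_i>0$. Put
\[
2\Phi(z,w)=z^2+w^2-2\sum e_iz_iw_i-2l\cdot(z+w)+2c,
\]
$\varrho_0(z)=\Phi(z,\bar z)$ and $\Omega_0=\{\varrho_0>0\}$. With $Lz=(e_iz_i+l_i)_i$ and a real polynomial $T$ we have
\begin{equation}\label{square}
2\Phi(z,w)=(w-Lz)^2+T(z).
\end{equation}
Let $E=\{x\in\R^k:T(x)>0\}$, and $R=\sqrt T$ on $E$. By (\ref{square}), $2\varrho_0\ge R^2$ on $E$; in particular $E\subset\Omega_0$.

Let $\mathbb H=\{(a,b):a\in\R^k,\ b>0\}$ be hyperbolic space, with distance $d$ and Laplacian $\Delta$. It contains the closed smooth hypersurface
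\[
\Gamma=\{(Lx,R(x)):x\in E\},
\]
which is the boundary of $\mathbb H_+=\{b^2>T(L^{-1}a)\}$. For $m\ge0$ put $\sigma=k+m$ and
\[
G(d)=\int_1^{\coth d}(\cosh d-y\sinh d)^m(y^2-1)^{\frac k2-1}dy .
\]
Applying $\partial_d^2+k\coth d\,\partial_d-m\sigma$ to the integrand gives
\[
-\frac m{\sinh d}\,\partial_y\big[(\cosh d-y\sinh d)^{m-1}(y^2-1)^{k/2}\big].
\]
Hence $\Delta G=m\sigma G$ for $d>0$. This follows directly for $m>2$, and then for $m\ge0$ by analyticity in $m$. Moreover $0<G\lesssim e^{-\sigma d}$ for $d\ge1$. So $G$ is a positive multiple of the Green function of $m\sigma-\Delta$. At $d=0$ it is $O(d^{1-k})$, or logarithmic if $k=1$.

\begin{prop}\label{layer}
Let $m\ge0$ be an integer and $0<2\beta<m+\frac12$. Let $f$ be holomorphic on $\Omega_0$ with $|f|\lesssim\varrho_0^{-\beta}$. Then
\[
\cS(a,b)=\int_Ef(x)R(x)^m\,G\big(d((Lx,R(x)),(a,b))\big)\,dx
\]
is continuous on $\mathbb H$, and $|\cS|\lesssim b^{\sigma-2\beta}$. For $(a,b)\in\mathbb H_+$ and $B(z)=(z-a)^2+b^2$ we have, with a constant $C>0$,
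\begin{equation}\label{quadr}
b^\sigma\int_{\Omega_0}f\,\varrho_0^m\,\overline B^{\,-\sigma}dA=C\,\cS(a,b),
\end{equation}
both integrals converging absolutely. Furthermore, $E$ meets every component of $\Omega_0$.
\end{prop}

For a plane ellipse, $m=0$ and $b\to\infty$, this is the classical quadrature formula on the focal segment; see \cite{Da}.

\begin{proof}
We have $|f|R^m\lesssim R^{m-2\beta}$ on $E$ and, with $X=Lx$,
\[
\cosh d=\frac{|X-a|^2+b^2+R^2}{2bR}.
\]
Since $0<\sigma+m-2\beta<2\sigma$, the integrand of $\cS$ is
\[
\lesssim b^\sigma(|X-a|+b)^{-k-2\beta}\qquad\text{where }d\ge1 .
\]
Where $d\le1$ we have $R\approx b$ and $|X-a|\lesssim bd$. Each region thus contributes $O(b^{\sigma-2\beta})$. The same bounds give locally uniform integrability, hence continuity.

Let $(a,b)\in\mathbb H_+$ and $a=Lx_0$. Comparing coefficients, we find
\begin{equation}\label{polar}
2\Phi(z,w)=B(z)+B(w)-2\sum e_i(z_i-x_{0i})(w_i-x_{0i})-c_1,
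\end{equation}
where
\begin{equation}\label{cone}
c_1=|x_0-a|^2+2b^2-T(x_0)>|x_0-a|^2+b^2 .
\end{equation}
So $\Re B\gtrsim1+|z|^2$ on $\Omega_0$. The integral of $\varrho_0^{m-\beta}$ over $\Omega_0\cap\{|z|<t\}$ is $O(t^{2\sigma-2\beta})$ for $t\ge1$; use (\ref{sublevel}) if $m<\beta$. Hence the left side of (\ref{quadr}) converges absolutely.

Put $u=1/B(z)$, $Z=z/B(z)$, and consider the stereographic map
\[
\omega=\big(2b(Z-au),\,2b^2u-1\big).
\]
In the real affine coordinates $(Z,u)$ of $\C^{k+1}$ we have
\[
\omega^2-1=4b^2\big[(Z-au)^2+b^2u^2-u\big].
\]
Thus $z\mapsto\omega$ maps $\{B\ne0\}$ biholomorphically onto $V\cap\{u\ne0\}$, and $d\omega=\pm(2b/B)^kdz$. By (\ref{polar}),
\[
\frac{2\Phi(z,w)}{B(z)B(w)}=u+u'-c_1uu'-2\sum e_i(Z_i-x_{0i}u)(Z'_i-x_{0i}u')=:\Psi(\omega,\omega').
\]
This has the form (\ref{Psi}), with center $u=1/c_1$, $Z=x_0/c_1$, and (\ref{cone}) says exactly that $|\omega_0|<1$. Since $\Psi(\omega,\bar\omega)\le0$ for $u=0$, the image of $\Omega_0$ is $V_+$.

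For real $x$, the numbers $\alpha\pm|\mu|$ at $\omega(x)$ are the supremum and the infimum of
\[
\frac{|w-Lx|^2+T(x)}{B(x)\,(|w-a|^2+b^2)},\qquad w\in\R^k .
\]
Hence $\alpha>|\mu|$ precisely on $E$. There the expression is $R/(bB)$ times the quotient of the Poisson kernels of two points of $\mathbb H$ at distance $d$. That quotient has the extreme values $e^{\pm d}$, so
\[
\alpha=\frac R{bB}\cosh d,\qquad|\mu|=\frac R{bB}\sinh d .
\]
Apply Lemma \ref{sphere} with $g=fB^\sigma$ and $\phi(x)=x^m1_{(\delta,\infty)}(x)$, and let $\delta\to0$. Dominated convergence gives (\ref{quadr}).

If instead $g$ is the characteristic function of a component, the left side of (\ref{sph}) is positive for small $\delta$. So $E$ meets that component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
By Takagi's factorization we can diagonalize $H$ and the quadratic part of $\Pi$ simultaneously. After a rescaling and a translation,
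\[
\varrho(z)=\varrho_0(z')-|z''|^2,\qquad z'\in\C^k,\ z''\in\C^{n-k},
\]
with $\varrho_0$ as above. If $k=0$, then $\Omega$ is a ball, $B$ may be taken constant, and the claim is clear. Let $k\ge1$ and expand $f=\sum f_\nu(z')z''^\nu$. Fix $\nu$ and put
\[
m=n-k+|\nu|,\qquad\beta=\eps+|\nu|/2 .
\]
Cauchy's estimates give $|f_\nu|\lesssim\varrho_0^{-\beta}$, so Proposition \ref{layer} applies to $f_\nu$.

Let $(a,b)\in\mathbb H_+$ and $t\ge0$. By (\ref{polar}), $B(z')+t$ is a support polynomial. Taking $g=z''^\nu$ in (\ref{orth}) and integrating over $z''$, we obtain
\[
\int_{\Omega_0}f_\nu\,\varrho_0^m\,(\overline B+t)^{-M}dA=0 .
\]
Multiply by $t^{M-\sigma-1}$ and integrate over $t>0$. As $\Re B>0$, Fubini's theorem applies and shows that the left side of (\ref{quadr}) vanishes. So $\cS=0$ on $\mathbb H_+$, and hence on $\Gamma$.

Put $\lambda=\sigma-2\beta$, and let $w$ be $\pm b^{-\lambda}$ times the real or the imaginary part of $\cS$. Then $w$ is bounded and continuous. Since $\Delta b^\lambda=\lambda(\lambda-k)b^\lambda$, we have off $\Gamma$
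\[
\Delta w+2\lambda\langle\nabla\log b,\nabla w\rangle=2\beta(\sigma+m-2\beta)\,w .
\]
Here $|\nabla\log b|=1$ and the coefficient on the right is positive. Suppose $w(o)>0$ at some point $o$. The function $\psi=\log\cosh d(\cdot,o)$ has bounded gradient and Laplacian, and $w-\delta\psi$ attains its maximum for each $\delta>0$. At such a point $w\ge w(o)$, so the point is not on $\Gamma$, and the equation gives $w\lesssim\delta$. This is impossible for small $\delta$.

Thus $\cS=0$ on $\mathbb H$. Applying $m\sigma-\Delta$ in the sense of distributions, we get $f_\nu=0$ on $E$. As $E$ is open in $\R^k$ and meets every component of $\Omega_0$, we conclude that $f_\nu=0$.
\end{proof}

\section{The Bergman projector}

In this section $D$ is any HL domain, and $\rho_j=-r_j$.

\begin{prop}\label{sup}
Let $0<\eps<1/4$. There is a constant $C$ such that for all $j$ and all $\varphi\in C_c^\infty(D_j)$
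\[
\sup\rho_j^\eps|P^j\varphi|\le C\sup\rho_j^\eps|\varphi| .
\]
\end{prop}
\begin{proof}
Suppose not. After relabelling (a domain may be repeated) we find $\varphi_j$, $f_j=P^j\varphi_j$ and $p_j\in D_j$ such that, with $\delta_j=\rho_j(p_j)$,
\[
\sup\rho_j^\eps|\varphi_j|\to0,\qquad\sup\rho_j^\eps|f_j|=1,\qquad\delta_j^\eps|f_j(p_j)|\ge\tfrac12 .
\]
By (\ref{sublevel}), $\|f_j\|_{L^2}\le\|\varphi_j\|_{L^2}\to0$. The mean value inequality then forces $\delta_j\to0$.

\emph{Rescaling.} Move $p_j$ to $0$. The second derivatives of the $\rho_j$ are equicontinuous, so uniformly in $j$
\[
\rho_j=\Re F_j-H_j+o(|z|^2),
\]
with holomorphic polynomials $F_j$ of degree $\le2$ and uniformly positive Hermitian forms $H_j$. On a small ball $W$ about $0$ of fixed radius we therefore have
\begin{equation}\label{levi}
\Re F_j\ge\rho_j+c|z|^2 .
\end{equation}
After a unitary transformation $dF_j(0)=\beta_jdz_n$ with $\beta_j\ge0$. Passing to a subsequence, we are in one of two cases:
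\begin{enumerate}
\item[a)] $\beta_j/\sqrt{\delta_j}$ is bounded; we put $A_jz=\sqrt{\delta_j}\,z$.
\item[b)] $\beta_j/\sqrt{\delta_j}\to\infty$; we put $A_jz=(\sqrt{\delta_j}\,z',\delta_jz_n/\beta_j)$, where $z=(z',z_n)$.
\end{enumerate}
Along a further subsequence
\[
\Pi_j=\delta_j^{-1}F_j\circ A_j\to\Pi,\qquad\varrho_j=\delta_j^{-1}\rho_j\circ A_j\to\varrho=\Re\Pi-H
\]
locally uniformly. In case a) the form $H$ is positive definite. In case b) it is a positive definite form in $z'$, and $\Pi=1+z_n+{}$a quadratic form in $z'$. By Montel's theorem we may assume that $\delta_j^\eps f_j\circ A_j\to f$ on $\Omega=\{\varrho>0\}$, where
\[
|f|\le\varrho^{-\eps},\qquad|f(0)|\ge\tfrac12 .
\]

\emph{Orthogonality.} Let $B$ be a support polynomial in case a), and $B=1+\Pi+t$, $t\ge0$, in case b). We claim that (\ref{orth}) holds.

Put $B_j=\Pi_j+B-\Pi$ and $\Omega_j=A_j^{-1}(D_j\cap W)$. For large $j$ we have
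\begin{equation}\label{lower}
|B_j|\gtrsim1+|z|\quad\text{on }\Omega_j .
\end{equation}
In case a) this follows from (\ref{levi}) for large $|z|$, and from locally uniform convergence for bounded $|z|$. In case b), (\ref{levi}) gives $|z'|^2\le|A_jz|^2/\delta_j\lesssim\Re\Pi_j$, while $|z_n|\le1+|\Pi_j|+C|A_jz|^2/\delta_j$.

Let $h_j=(gB_j^{-M})\circ A_j^{-1}$, and let $\chi\in C_c^\infty(W)$ equal $1$ near $0$. On the support of $\db\chi$ we have $|A_j^{-1}z|\gtrsim\delta_j^{-1/2}$, so $|h_j|\lesssim\delta_j^{n+3/2}$ there. H\"ormander's theorem provides $u_j$ with $\|u_j\|_{L^2}\lesssim\delta_j^{n+3/2}$ such that $\chi h_j-u_j$ is holomorphic on $D_j$. Since $f_j-\varphi_j$ is orthogonal to holomorphic functions,
\[
(f_j-\varphi_j,\chi h_j)=O(\delta_j^{n+3/2}).
\]
Now change variables by $A_j$, multiply by $\delta_j^\eps$, and divide by the Jacobian, which is $\gtrsim\delta_j^{n+1}$. The right side tends to $0$.

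On the left, the density of the metric volume form converges, along a subsequence, to a positive constant. The integrand is $O(\varrho_j^{-\eps}(1+|z|)^{-2n-3})$ by (\ref{lower}). If $W$ is small, $\varrho_j$ is uniformly concave on $A_j^{-1}W$ in some real direction of the $z_1$-axis. By (\ref{sublevel}), the integrals of $\varrho_j^{-2\eps}$ over the intersections of $\Omega_j$ with unit balls are uniformly bounded. Vitali's convergence theorem now gives (\ref{orth}).

\emph{Conclusion.} In case a), Theorem \ref{unique} yields $f=0$, a contradiction.

In case b) we may assume $H=|z'|^2$. The Cayley map $w=(2z',1-\Pi)/(1+\Pi)$ takes $\Omega$ onto the unit ball and $0$ to $0$. Its Jacobian is a multiple of $(1+\Pi)^{-n-1}$. The function $\tilde f=(1+\Pi)^{n+1}f$ satisfies
\[
|\tilde f|\lesssim(1-|w|^2)^{-\eps}|1+w_n|^{2\eps-n-1},
\]
so it is integrable on the ball. Take $g=1$ in (\ref{orth}) and integrate against $t^{M-n-2}dt$. We get
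\[
0=\int_\Omega f\,\overline{(1+\Pi)^{-n-1}}\,dA=C\int_{|w|<1}\tilde f\,dA(w).
\]
By the mean value property $f(0)=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainP}]
For the Bergman kernel $K_j$ of $D_j$, Proposition \ref{sup} states that
\[
\int_{D_j}|K_j(z,\zeta)|\,|r_j(\zeta)|^{-\eps}dV(\zeta)\le C|r_j(z)|^{-\eps},\qquad0<\eps<\tfrac14 .
\]
Lemma \ref{limit} and the mean value property show that $K_j$ converges pointwise to the Bergman kernel $K$ of $D$. By Fatou's lemma the same inequality holds for $K$ and $r$. As $|K|$ is symmetric, Schur's test with the function $|r|^{-\eta}$, $0<\eta\max(p,p')<1/4$, finishes the proof.
\end{proof}

The same test shows that the $P^j$ are bounded on $L^p$ uniformly in $j$.

\section{Local estimates}

Write $\cD=\db+\vartheta$, where $\vartheta$ is the formal adjoint of $\db$. For one smooth domain, estimates of the following kind, and their reduction to $\square_b$, are well known \cite{GS,BGS}. We give a proof because we need uniform constants.

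\begin{prop}\label{local}
Consider a $C^\infty$-compact family of pairs, each consisting of a Hermitian metric and a strictly plurisubharmonic function $r$ on $\{|z|\le2\}$ with $dr\ne0$ on $\{r=0\}$. Put $U_i=\{r<0,\ |z|<i\}$. Let $(p,s)$ be of order $2$ and $(p,t)$ of order $1$. Then, uniformly in the family,
\[
\|u\|_{L^s(U_1)}+\|\cD u\|_{L^t(U_1)}+\|\db\vartheta u\|_{L^p(U_1)}\lesssim\|\square u\|_{L^p(U_2)}+\|u\|_{L^p(U_2)}
\]
for all $(0,q)$-forms $u$, $q\ge1$, which are smooth up to $\{r=0\}$ and satisfy both $\db$-Neumann boundary conditions there.
\end{prop}

We use two facts about the Heisenberg group of dimension $2n-1$. Let $\tau$ be the central variable and $T=-i\partial_\tau$. Let $X$ stand for the standard horizontal left invariant fields $X_1,\dots,X_{2n-2}$. Let $Z_i,\overline Z_i$ be a left invariant horizontal frame with $[Z_i,Z_k]=0$ and $[Z_i,\overline Z_k]=2\delta_{ik}\ell_iT$, $\ell_i>0$. Put $\cL_0=-\frac12\sum(Z_i\overline Z_i+\overline Z_iZ_i)$. For smooth $w$ supported in a fixed ball, and $1<p<\infty$,
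\begin{align}
\|XXw\|_{L^p}&\lesssim\|(\cL_0+\alpha T)w\|_{L^p}+\|w\|_{L^p},&&|\alpha|<\textstyle\sum\ell_i,\label{RS}\\
\|\cL_0w\|_{L^p}&\lesssim\|(\cL_0+\alpha|T|)w\|_{L^p}+\|w\|_{L^p},&&\alpha>0.\label{DV}
\end{align}
The first is the maximal estimate of \cite{RS}. For the second, note that $\cL_0$ and $|T|$ generate commuting symmetric Markov semigroups. They therefore have bounded imaginary powers on $L^p$, of angle less than $\pi/2$ \cite{Co}, and the theorem of Dore and Venni \cite{DV} on sums of such operators applies.

\begin{proof}[Proof of Proposition \ref{local}]
By compactness it suffices to work near one point, and with pairs close to one fixed pair. At interior points $\square$ is elliptic, so we take a boundary point. Let $\omega^1,\dots,\omega^n$ be an orthonormal frame with $\omega^n$ a multiple of $\partial r$, and let $L_1,\dots,L_n$ be the dual frame. We arrange that, for the fixed pair, the Levi form is diagonal in $L_1,\dots,L_{n-1}$ at the point, with entries $\ell_i$. Unmarked norms are $L^p$ norms.

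\emph{Step 1: coordinates.} Let $\rho=-r$ and $\eta=i(\partial\rho-\db\rho)$. Darboux's theorem gives Heisenberg coordinates on $\{\rho=0\}$ in which $\eta$ is the standard contact form $\eta_0$. By Moser's proof they can be chosen to depend continuously on $r$.

Let $Y$ be the field such that $Y\rho=1$, $\eta(Y)=0$, and $d\eta(Y,\cdot)$ vanishes on the complex tangent spaces of the level sets. Its flow preserves these spaces. We extend the coordinates constantly along $Y$ and add $\rho$ as the last one. Then $\eta=(1+O(\rho))\eta_0$, and the $X_i$ span the complex tangent spaces of all levels. Since $\eta+i\,d\rho$ is of type $(1,0)$,
\[
\Lambda:=\partial_\tau+i\partial_\rho=O(\overline L_n)+O(X)+O(\rho\,\partial_\tau).
\]
Here $O(\cdot)$ denotes linear combinations with uniformly smooth coefficients.

Let $w$ be smooth on $\{\rho\ge0\}$ with small support. The Calder\'on-Zygmund inequality, applied to $\rho w$ extended by zero, gives $\|\nabla(\rho w)\|\lesssim\|\db(\rho w)\|$. So
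\begin{equation}\label{rho}
\|\rho\nabla w\|+\|\Lambda w\|\lesssim[w]_p:=\|Xw\|+\|\overline L_nw\|+\|w\| .
\end{equation}

\emph{Step 2: an embedding.} We claim that
\begin{equation}\label{embed}
\|w\|_{L^t}\lesssim[w]_p\qquad\text{for }(p,t)\text{ of order }1 .
\end{equation}
With $\cL=-\sum X_i^2$ we have
\[
w(\cdot,\rho)=-\int_0^\infty e^{-y\cL}\big((\partial_\rho-\cL)w\big)(\cdot,\rho+y)\,dy .
\]
As $\partial_\tau$ is a commutator of the $X_i$, we can write $(\partial_\rho-\cL)w=-i\Lambda w+\sum X_ig_i$ with $g_i=O(Xw)$. Give $\rho$ the weight $2$, so that the product of the Heisenberg group with $\R$ has homogeneous dimension $2n+2$. The kernels of $e^{-y\cL}$ and $e^{-y\cL}X_i$ are bounded by the powers $-2n$ and $-2n-1$ of the homogeneous norm. Since $w$ has small support, (\ref{embed}) follows from (\ref{rho}) and the Hardy-Littlewood-Sobolev and H\"older inequalities.

\emph{Step 3: forms of small support.} Split forms as $u=u'+\bar\omega^n\wedge u''$, where $u'$ and $u''$ do not contain $\bar\omega^n$. Let
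\[
\cD_b=\sum_{i<n}\big(\bar\omega^i\wedge\overline L_i-(\bar\omega^i\wedge)^\ast L_i\big),
\]
the fields acting on coefficients. For any form $u$,
\begin{equation}\label{split}
(\cD u)'=\cD_bu'-L_nu''+O(u),\qquad(\cD u)''=\overline L_nu'-\cD_bu''+O(u).
\end{equation}
Let $u$ be as in the proposition and of small support. Put $v=\cD u$ and $f=\cD v=\square u$. Both $u''$ and $v''$ vanish on the boundary. Define
\begin{align*}
A(u)&=[u]_p+\|\nabla u''\|,\\
M(u)&=A(u)+\|XXu\|+\|\nabla u\|+\|\nabla\overline L_nu\|+\|\nabla^2u''\| .
\end{align*}
Note that $\|v\|\lesssim A(u)$. We shall prove
\begin{equation}\label{max}
M(u)\lesssim\|f\|+A(u).
\end{equation}

The principal part of $\square$ is a real scalar elliptic operator $\Delta_0$, and $\square v=\cD f$. Hence
\begin{align*}
\Delta_0v''&=O(\nabla f,f,\nabla v,v),\\
\Delta_0u''&=f''+O(\nabla u,u),\\
\Delta_0Xu''&=Xf''+O(\nabla Xu,\nabla^2u'',\nabla u,u).
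\end{align*}
The fields $X$ are tangential, so $Xu''$ also vanishes on the boundary. The $W^{-1,p}\to W^{1,p}$ estimate for the Dirichlet problem gives
\[
\|\nabla v''\|+\|\nabla Xu''\|\lesssim\|f\|+A(u).
\]
Using the first formula of (\ref{split}) for $u$ and for $v$, we deduce
\[
\|\cD_b^2u'\|\lesssim\|f\|+A(u).
\]

The operator $\cD_b^2$ is a polynomial of degree two in the $X_i$. Freeze its leading coefficients at the fixed pair and point. The frozen operator acts on the coefficient $w$ of $\bar\omega^J$ by
\[
\cL_0+\alpha_JT,\qquad\alpha_J=\sum_{i\in J}\ell_i-\sum_{i\notin J}\ell_i .
\]
The error is at most $\delta\|XXu'\|+CA(u)$. Here $\delta$ is as small as we please if the support is small and the pair is close to the fixed one.

If $q=n$, then $u'=0$. If $1\le q\le n-2$, we apply (\ref{RS}) on each level set. If $q=n-1$, then $\alpha_J>0$, and we write
\[
(\cL_0+\alpha_J|T|)w=(\cL_0+\alpha_JT)w-2\alpha_JT\pi_-w,
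\]
where $\pi_-$ is the projection onto negative frequencies in $\tau$. In the half plane of $\tau+i\rho$, the function $w$ is a multiple of the Cauchy transform of $\Lambda w$, plus a Cauchy integral which $\pi_-$ annihilates. The $L^p$ bounds for the Beurling and Hilbert transforms give $\|T\pi_-w\|\lesssim\|\Lambda w\|\lesssim A(u)$. We can now apply (\ref{DV}), and (\ref{RS}) with $\alpha=0$.

In all cases $\|XXu'\|\lesssim\|f\|+A(u)$. This bounds $\partial_\tau u'$, and hence $\nabla u$. The $W^{2,p}$ estimate for the Dirichlet problem then bounds $\nabla^2u''$, and the second formula of (\ref{split}) bounds $\nabla\overline L_nu'$. So (\ref{max}) holds.

\emph{Step 4: localization.} Given a cut-off function $\chi_0$, put
\[
\chi=\chi_0-\rho\,(\overline L_n\chi_0)/(\overline L_n\rho).
\]
Then $\overline L_n\chi=O(\rho)$. Hence $\chi u$ satisfies both boundary conditions, and $[\square,\chi]u=O(Xu,\overline L_nu,\rho\nabla u,u)$. Let a subscript $R$ indicate norms over the coordinate half ball of small radius $R$. By (\ref{max}) and (\ref{rho}), for $R<R'$,
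\[
M_R(u)\le C(R'-R)^{-C}\big(\|f\|_{R'}+A_{R'}(u)\big).
\]

For forms of small support we have $A\le\delta M+C\delta^{-1}\|\cdot\|$ for small $\delta>0$. For $Xu$ this is Landau's inequality along integral curves. For $g=\overline L_nu$ and $g=\nabla u''$ it is the inequality $\|g\|\le\delta\|\nabla g\|+C\delta^{-1}\|g\|_{W^{-1,p}}$. Applying it to a cut-off of $u$, with an intermediate radius, we obtain
\[
M_R(u)\le\tfrac12M_{R'}(u)+C(R'-R)^{-C}\big(\|f\|_{R'}+\|u\|_{R'}\big).
\]
The usual iteration over radii gives $M_R(u)\lesssim\|f\|_{2R}+\|u\|_{2R}$.

The quantity $M$ controls $[w]_p$ for cut-offs $w$ of $u$, $Xu$, $\overline L_nu$ and $\nabla u''$. Since $\vartheta u=O(Xu,\nabla u'',u)$, it controls $\db\vartheta u$ in $L^p$. By (\ref{embed}) it controls these four expressions, and so $\cD u$, in $L^t$. Finally we use this with $2/t=1/p+1/s$ and apply (\ref{embed}) to the pair $(t,s)$. This bounds $u$ in $L^s$.
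\end{proof}

\section{Weighted $L^2$ estimates}

From now on $D$ is a Morse HL domain, and all constants are independent of $j$. In this section unmarked norms are those of $L^2(D_j)$, and forms are smooth on $\overline{D_j}$.

Put $Q(u,v)=(\db u,\db v)+(\dbs u,\dbs v)$ on $Dom(\dbs)$, and let $\overline\nabla$ denote covariant differentiation in the $(0,1)$ directions. The Morrey-Kohn-H\"ormander formula for a Hermitian metric (see \cite[\S1.4]{MM}) states that
\begin{equation}\label{MKH}
Q(u,v)=\cE(u,v)+\mathcal R(u,v),\qquad\cE(u,v)=(\overline\nabla u,\overline\nabla v)+\int_{\partial D_j}\ell(u,v).
\end{equation}
Here $\ell$ is the pointwise non-negative Hermitian form induced by the Levi form, and
\[
|\mathcal R(u,v)|\le C\int_{D_j}|u||v|+|u|(|\overline\nabla v|+|\dbs v|)+|v|(|\overline\nabla u|+|\dbs u|),
\]
with $C$ depending only on the metric.

Let $0\in\Sigma$, choose linear coordinates with the $d\bar z_i$ orthonormal at $0$, and let $F$ be as in (\ref{sector}). Below, $o(1)$ refers to $\delta\to0$.

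\begin{lemma}\label{hardy}
Let $v\in Dom(\dbs)$ be a $(0,q)$-form, $q\ge1$, supported in $\{|z|<\delta\}$. For small $\delta$ we have $\cE(v,v)=(1+o(1))Q(v,v)$, and
\[
\|v/|z|\|^2\lesssim Q(v,v),\qquad\frac{(q-1)^2}4\|v/|z|\|^2\le(1+o(1))\,Q(v,v).
\]
\end{lemma}
\begin{proof}
For real $\psi$ let $\iota$ be the pointwise adjoint of $\db\psi\wedge$. Then $\db\iota+\iota\db$ is the sum of a derivative along a $(0,1)$ field of length $|\partial\psi|$, the action of the complex Hessian of $\psi$ on forms, and a term of order zero and size $O(|\partial\psi|)$. Moreover
\[
((\db\iota+\iota\db)v,v)=(\iota v,\dbs v)+(\db v,\db\psi\wedge v),
\]
and $|\iota v|^2+|\db\psi\wedge v|^2=|\partial\psi|^2|v|^2$. If $\lambda_q$ is the sum of the $q$ smallest eigenvalues of the Hessian, we get
\begin{equation}\label{hess}
\int\lambda_q|v|^2\le\big(Q(v,v)^{1/2}+\|\overline\nabla v\|+C\|v\|\big)\,\||\partial\psi|v\| .
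\end{equation}

First take $\psi=\log|z|^2+(\arg F)^2$. The Hessian of the first term is non-negative and degenerates only in the direction $z$. That of the second is $\frac12|\partial F/F|^2$, and $\partial F$ takes the value $2F$ on the vector $z$. By homogeneity and (\ref{sector}), $\lambda_q\gtrsim|z|^{-2}$ and $|\partial\psi|\lesssim|z|^{-1}$. As $\|v\|\le\delta\|v/|z|\|$, we obtain
\[
\|v/|z|\|^2\lesssim Q(v,v)+\cE(v,v).
\]
Hence $|\mathcal R(v,v)|\lesssim\delta\,(Q(v,v)+\cE(v,v))$, and the first two assertions follow.

For the third take $\psi=\log|z|^2$ in (\ref{hess}). Then $\lambda_q=(q-1+o(1))|z|^{-2}$ and $|\partial\psi|=(1+o(1))|z|^{-1}$.
\end{proof}

\begin{prop}\label{L2}
If $|b|<\kappa_q-1$, then $\|\gamma^{b-1}N_q^jf\|\lesssim\|\gamma^{b+1}f\|$.
\end{prop}
\begin{proof}
By self-adjointness and interpolation it suffices to treat $b\le-1$. Then $\|f\|\lesssim\|\gamma^{b+1}f\|$, so we need only estimate $N^j_qf$ near a point $0\in\Sigma$. Let $u=\chi N_q^jf$, where $\chi$ is real, equal to $1$ near $0$, and supported in $\{|z|<\delta\}$. We shall find a function $W$ with $|W|\approx|z|^b$ such that $v=Wu$ satisfies
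\begin{equation}\label{coercive}
\Re Q(W^2u,u)\gtrsim\|v/|z|\|^2 .
\end{equation}
This is enough. Indeed, all commutators with $\chi$ are supported away from $0$, so
\[
|Q(W^2u,u)|\le|(\chi W^2u,f)|+C\|f\|^2\lesssim\|v/|z|\|\,\|\gamma^{b+1}f\|+\|f\|^2 .
\]

If $|b|<\pi/(2\theta)$, take the holomorphic function $W=F^{b/2}$. It commutes with $\overline\nabla$, so
\[
\cE(W^2u,u)=\int_{D_j}e^{ib\arg F}|\overline\nabla v|^2+\int_{\partial D_j}e^{ib\arg F}\ell(v,v).
\]
By (\ref{sector}) the real part is at least $(\cos b\theta-o(1))\,\cE(v,v)$. On the other hand,
\[
|\mathcal R(W^2u,u)|\lesssim\|v\|\big(\|\overline\nabla v\|+\|\dbs v\|+\|v/|z|\|\big)\lesssim\delta\,Q(v,v).
\]
Lemma \ref{hardy} gives (\ref{coercive}) for small $\delta$.

If $|b|<q-1$, take $W=|z|^b$. Since $W$ is real,
\[
\Re Q(W^2u,u)=Q(v,v)-\||\db W|u\|^2=Q(v,v)-\Big(\frac{b^2}4+o(1)\Big)\|v/|z|\|^2,
\]
and (\ref{coercive}) follows from the last inequality of Lemma \ref{hardy}.
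\end{proof}

\section{Mapping properties of the Neumann operator}

Let $L^p_a$ be the space with norm $\|\cdot\|_{p,a}$. Its dual is $L^{p'}_{-a}$, and $L^p_a\subset L^p_{a'}$ for $a\le a'$.

\begin{proof}[Proof of Main Theorem \ref{mainW}]
By Lemma \ref{limit}, Fatou's lemma and density, it suffices to prove (\ref{weighted}) on $D_j$ for $f\in C_c^\infty(D_j)$. Put $u=N_q^jf$, and consider the shells
\[
G_i=\{z\in D_j:2^{-i-1}<\gamma(z)\le2^{-i}\}.
\]
We write $G_i^\ast$ for a union of boundedly many neighboring shells. On one shell, H\"older's inequality gives $\|\cdot\|_{p_0,a}\lesssim\|\cdot\|_{p,a}$ for $p_0\le p$.

Fix a small $c>0$. For $z_0\in\overline{D_j}$ and $\lambda=c\gamma(z_0)$ consider the functions $\lambda^{-2}r_j(z_0+\lambda z)$, $|z|\le2$, with the correspondingly rescaled metrics. We have $|r|\lesssim\gamma^2$ and $|dr|\lesssim\gamma$ on $D$, and $|dr|\gtrsim\gamma$ near $\partial D$. So these pairs lie in one family as in Proposition \ref{local}. Covering $G_i$ by boundedly many balls, we obtain
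\begin{multline}\label{shell}
\|u\|_{s,b-1;G_i}+\|\cD u\|_{t,b;G_i}+\|\db\dbs u\|_{p,b+1;G_i}\\
\lesssim\|f\|_{p,b+1;G_i^\ast}+\|u\|_{p,b-1;G_i^\ast}.
\end{multline}
Now $\db\dbs u=P_q^jf$ and $s,t\ge p$. So (\ref{weighted}) follows by summation once we know that
\begin{equation}\label{pp}
\|u\|_{p,b-1}\lesssim\|f\|_{p,b+1}.
\end{equation}

By duality we may assume $p\ge2$ in (\ref{pp}). Finitely many applications of (\ref{shell}), with exponents increasing from $2$ to $p$, give
\[
\|u\|_{p,b-1;G_i}\lesssim\|f\|_{p,b+1;G_i^\ast}+\|u\|_{2,b-1;G_i^\ast}.
\]
Apply Proposition \ref{L2} to the restriction of $f$ to each shell $G_l$, with $b\pm\delta$ in place of $b$ and $\delta>0$ small. This yields
\[
\|u\|_{2,b-1;G_i}\lesssim\sum_l2^{-\delta|i-l|}\|f\|_{2,b+1;G_l}\lesssim\sum_l2^{-\delta|i-l|}\|f\|_{p,b+1;G_l}.
\]
Young's inequality for sequences now proves (\ref{pp}).

The last assertion of the theorem holds because $\kappa_q>2$, and $n+2-2n/p\ge2$ for $p\ge2$.
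\end{proof}

\begin{proof}[Proof of Main Theorem \ref{mainN}]
Put $a(p)=2n/p-n$. Then $L^p=L^p_{a(p)}$, and $p\in I_q$ means that $|a(p)|<\kappa_q$.

a) The interval $[a(p)-1,\,a(s)+1]$ is not empty, since $a(p)-a(s)\le2n/(n+1)$. It contains some $b$ with $|b|<\kappa_q-1$, since $a(p)<\kappa_q$ and $a(s)>-\kappa_q$. Then $L^p\subset L^p_{b+1}$ and $L^s_{b-1}\subset L^s$, and (\ref{weighted}) applies.

c) For $p\le2$ take $b=a(p)-1$ in (\ref{weighted}). For $p\ge2$ use duality.

d) Let $f\in L^2\cap L^p$ be closed, let $a=a(p)$, and let $h$ be the function (\ref{defh}). On $D_j$ the function $w=h^{-a}S_1^j(h^af)$ solves $\db w=f$. We have $a-1\le a(s)$. So (\ref{weighted}) on $D_j$, with $b=-1$, gives
\[
\|w\|_{L^s}\lesssim\|w\|_{s,a-1}\approx\|S_1^j(h^af)\|_{s,-1}\lesssim\|h^af\|_{p,0}\approx\|f\|_{L^p}.
\]
Now $S_1^jf=w-P^jw$, and the $P^j$ are uniformly bounded on $L^s$. Let $j\to\infty$.

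b) The assertion on $S_1=S_1P_1$ follows from c) and d). Let $q\ge2$. By (\ref{weighted}), $S_q$ maps $L^p_{b+1}$ to $L^s_b$ for $|b|<\kappa_q-1$. Since $S_q$ is the adjoint of $\db N_{q-1}$, it also does so for $-\kappa_{q-1}<b<\kappa_{q-1}-2$. Together these ranges cover $(-\kappa_{q-1},\kappa_q-1)$. This interval meets $[a(p)-1,\,a(s)]$ when $p\in I_q$ and $s\in I_{q-1}$, which proves the assertion on $\dbs N_q$. The one on $\db N_q=S_{q+1}^\ast$ follows by duality.
\end{proof}

\end{document}
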